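\documentclass[12pt,pra,aps,amssymb,amsfonts,amsmath,tightenlines]{revtex4}
\usepackage{txfonts}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Localization of Space-Time Events in Finite Regions of Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
When the future tube is used as a relativistic phase space, the probability density for detecting an event is bounded in terms of the Compton wavelength. That bound, due to Brody and Hughston, places no restriction on regions larger than one twelfth of a Planck cell. We obtain a localization theorem for regions of every size and shape. Let $P_0(V)$ be the largest probability that a coherent state assigns to a region of invariant volume $V$. We show that no state, pure or mixed, assigns more than $P_0(625V/256)$. This determines the least volume needed for any given detection probability to within a factor of $2.45$, and shows that the smallest possible probability of escape decays as $V^{-1/3}$. For $V$ below an explicit threshold we prove that $P_0(V)$ is the exact maximum. We also show that coherent states have the smallest level sets compatible with the height of their peak.
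\end{abstract}

\maketitle

\section{Introduction}

\noindent Since Wehrl \cite{Wehrl} asked which quantum states are the most classical, and Lieb \cite{Lieb} showed that in nonrelativistic theory the coherent states are, limits on phase-space concentration have been established in many settings. A particularly strong limit of this kind specifies how much probability can be placed in a region of given volume. Here we take up that question for the theory of space-time events proposed by Brody and Hughston \cite{BH}.

Let $\Gamma$ be the future tube, whose points are $z^a=x^a-\ri r^a$ with $r^a$ time-like and future pointing. Pure states belong to the space ${\mathcal H}$ of holomorphic functions on $\Gamma$ that are square integrable with respect to $\rd\mu=\rd^4x\,\rd^4r$. The point $z$ carries momentum $p^a=\hbar r^a/(r\cdot r)$ and reduced Compton wavelength $\lambdabar_z=(r\cdot r)^{1/2}$. In a state $\rho$, an event is found in a Borel set $A$ with probability ${\mathbb P}(A)=\int_A\rho(z,\bar z)\,\rd\mu$. The localization theorem of \cite{BH} reads
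\begin{equation}
\rho(z,\bar z)\leq K(z,\bar z)=\frac{3}{4\pi^4\lambdabar_z^{\,8}},
\label{BH}
\end{equation}
where $K$ is the Bergman kernel. Integration gives ${\mathbb P}(A)\leq m(A)$, where
\begin{equation}
m(A)=\int_A K(z,\bar z)\,\rd\mu=12\int_A\frac{\rd^4x\,\rd^4p}{(2\pi\hbar)^4}
\label{volume}
\end{equation}
is the conformally invariant volume of $A$. The bound is therefore empty once $A$ exceeds one twelfth of a Planck cell. We shall study
\begin{equation}
P_{\max}(V)=\sup\{{\mathbb P}(A):\ \rho \mbox{ a state},\ m(A)\leq V\}.
\end{equation}

The analogous quantity is known for flat phase space \cite{NT}, for spin systems \cite{LS,Frank}, and for the hyperbolic plane \cite{RT,Kulikov}. For the complex ball it was found under an isoperimetric hypothesis \cite{LiSu,Singh}, which Kalaj has recently proved \cite{Kalaj}. The future tube, however, is a symmetric space of rank two. The gradient of a coherent-state distribution is not of constant length on its level sets, so the isoperimetric argument ceases to be sharp. The closest result that we know of in this setting is the sharp inequality of Zhang, and of van Haastrecht and Zhang \cite{HZ}, for the integer moments of $\rho/K$. Through H\"older's inequality the second moment gives ${\mathbb P}(A)\leq(V/105)^{1/2}$, and none of these moments gives information for $V\geq105$.

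Our main result is that, for every $V>0$,
\begin{equation}
P_0(V)\leq P_{\max}(V)\leq P_*(V)\leq P_0(\kappa V),\qquad \kappa=(5/4)^4 ,
\label{main}
\end{equation}
where $P_0$ is the coherent-state value and $P_*$ is another explicit function. The proof slices $\Gamma$ into complex balls by means of light-front coordinates. The probability carried by a slice turns out to be a coherent-state transform in the remaining variable, so the rank-one theory can be used twice. We then obtain a sharp lower bound on the spread of a state in terms of its peak, and show that $P_{\max}=P_0$ for small volumes. We do not prove this equality for all volumes.

\section{Phase-space volume}

\noindent It is convenient to write $Q(z)=\rho(z,\bar z)/K(z,\bar z)$, so that $0\leq Q\leq1$ and ${\mathbb P}(A)=\int_AQ\,\rd m$. The Cayley transform identifies $\Gamma$ with the domain ${\mathbb D}$ of complex $2\times2$ matrices $Z$ satisfying $1-ZZ^\dagger>0$ \cite{Hua}. Let $\rd\nu$ be Lebesgue measure on ${\mathbb D}$, normalized to unit mass. Then ${\mathcal H}$ becomes the space of holomorphic functions in $L^2(\rd\nu)$, with kernel $\det(1-ZW^\dagger)^{-4}$. For a pure state $f$ we have
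\begin{equation}
Q=|f|^2\Delta^4,\qquad \rd m=\Delta^{-4}\rd\nu,\qquad \Delta=\det(1-ZZ^\dagger).
\end{equation}
The conformal group acts transitively on ${\mathbb D}$ and unitarily on ${\mathcal H}$, and it transforms $Q$ as a scalar. Since polynomials are dense in ${\mathcal H}$ and $Q\le\|f\|^2$, the function $Q$ tends to zero at the boundary of ${\mathbb D}$. The same then holds for mixed states.

The coherent state focussed at the origin is $f=1$, for which $Q$ equals $Q_0=\Delta^4$. Hua's integral \cite{Hua} gives
\begin{equation}
\int\Delta^s\,\rd\nu=\frac{12}{(s+1)(s+2)^2(s+3)}.
\label{Hua}
\end{equation}
Hence $\sigma=-\log\Delta$ has probability density $6\re^{-\sigma}-12\sigma\re^{-2\sigma}-6\re^{-3\sigma}$ in this state. The best regions for a fixed state are the level sets of $Q$. For $y\geq1$, the set $\{Q_0>y^{-4}\}$ has volume and probability
\begin{equation}
V=2y^3+3y^2-6y+1-6y^2\log y,\qquad
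P_0=1-\frac{6}{y}+\frac{3+6\log y}{y^2}+\frac{2}{y^3}.
\label{P0}
\end{equation}
These relations define $P_0(V)$, and clearly $P_0\leq P_{\max}$.

To compare states we use $F_Q(t)=\int(Q-t)_+\,\rd m$ for $t>0$, and we write $F_0$ when $Q=Q_0$. For every region,
\begin{equation}
{\mathbb P}(A)\leq F_Q(t)+t\,m(A),
\label{dual}
\end{equation}
with equality when $A=\{Q>t\}$. In particular $P_0(V)=\min_t\,[F_0(t)+tV]$, and the minimum occurs at $t=y^{-4}$. It thus suffices to bound $F_Q$, which is a convex functional of the state.

\section{Light-front slices}

\noindent We first recall the rank-one result that will be needed. For integers $\alpha>n\geq1$, let ${\mathbb S}_n$ be the set of $(v,\xi)\in{\mathbb C}\times{\mathbb C}^{n-1}$ for which $h={\rm Im}\,v-|\xi|^2>0$, with the measure
\begin{equation}
\rd m_{n,\alpha}=\frac{(\alpha-1)!}{4\pi^n(\alpha-n-1)!}\,\frac{\rd^2v\,\rd^{2n-2}\xi}{h^{n+1}}.
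\end{equation}
The substitution $v=\ri(1-w_n)/(1+w_n)$, $\xi=(w_1,\dots,w_{n-1})/(1+w_n)$ identifies ${\mathbb S}_n$ with the unit ball. It gives $h=(1-|w|^2)/|1+w_n|^2$, and $(1-|w|^2)^\alpha$ has unit integral with respect to $m_{n,\alpha}$.

Suppose that $U=h^\alpha\sum_j|g_j|^2$, with the $g_j$ holomorphic, has finite integral $N$. Then for every continuous convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\begin{equation}
\int\Phi(U)\,\rd m_{n,\alpha}\leq\int\Phi\big(N(1-|w|^2)^\alpha\big)\,\rd m_{n,\alpha}.
\label{rankone}
\end{equation}
For $n=1$ this is Kulikov's theorem \cite{Kulikov}. For $n\geq2$ it is the inequality of \cite{LiSu,Singh}, made unconditional by Kalaj \cite[Theorem 7.11]{Kalaj}. The passage from one function $g_j$ to a sum follows from convexity. We use only the cases $(n,\alpha)=(1,3)$ and $(3,4)$.

Now introduce the light-front coordinates \cite{Dirac}
\begin{equation}
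u=-(z^0+z^3),\qquad v=-(z^0-z^3),\qquad \xi=(z^1,z^2),
\end{equation}
and set $b={\rm Im}\,u$ and $h={\rm Im}\,v-|{\rm Im}\,\xi|^2/b$. The future tube is the set where $b>0$ and $h>0$. Moreover $r\cdot r=bh$ and $\rd\mu=\frac14\,\rd^2u\,\rd^2v\,\rd^4\xi$. On a slice of constant $u$ we make the holomorphic change of variables
\begin{equation}
v'=v+\frac{\ri}{2b}(\xi_1^2+\xi_2^2),\qquad \xi'=\frac{\xi}{\sqrt{2b}}.
\label{slice}
\end{equation}
Then $h={\rm Im}\,v'-|\xi'|^2$, so each slice is a copy of ${\mathbb S}_3$. This is the classical realization of $\Gamma$ as a Siegel domain of the third kind \cite{PS}; for such embedded balls see also \cite{UWZ}. Since $\rd^2v\,\rd^4\xi=4b^2\,\rd^2v'\rd^4\xi'$, the invariant volume factorizes:
\begin{equation}
\rd m=\frac{3}{4\pi^4}\,\frac{\rd^2u}{b^2}\,\frac{\rd^2v'\,\rd^4\xi'}{h^4}
=\rd m_{1,3}(u)\,\rd m_{3,4}(v',\xi').
\label{product}
\end{equation}

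For a normalized wave function $\phi$ on $\Gamma$ we have $Q=\frac43\pi^4b^4h^4|\phi|^2$. On each slice this has the form required in (\ref{rankone}) with $\alpha=4$, and its integral over the slice is
\begin{equation}
N(u)=\int Q\,\rd m_{3,4}=\frac{\pi b^2}{2}\int_{h>0}|\phi|^2\,\rd^2v\,\rd^4\xi .
\label{Ndef}
\end{equation}
By (\ref{product}), $\int N\,\rd m_{1,3}=1$.

The slices change shape with $u$, so the dependence of $N$ on $u$ has to be examined. By the Fourier representation of ${\mathcal H}$ \cite{BH}, a dense set of wave functions is given by
\begin{equation}
\phi=\int\re^{\ri(\epsilon u+kv+q\cdot\xi)}\,\varphi(\epsilon,k,q)\,\rd\epsilon\,\rd k\,\rd^2q,
\label{Fourier}
\end{equation}
where $\varphi$ is smooth and compactly supported in the cone $k>0$, $4\epsilon k>|q|^2$. We separate off the transverse kinetic term by defining
\begin{equation}
g(u;k,q)=\int\re^{\ri u(\epsilon-|q|^2/4k)}\,\varphi(\epsilon,k,q)\,\rd\epsilon ,
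\end{equation}
which is holomorphic in $u$. Put $\eta={\rm Im}\,\xi$, so that ${\rm Im}\,v=h+|\eta|^2/b$. Plancherel's theorem in the real parts of $v$ and $\xi$ gives
\begin{equation}
\int|\phi|^2\,\rd({\rm Re}\,v)\,\rd^2({\rm Re}\,\xi)
=(2\pi)^3\!\int\exp\left(-2kh-\frac{2k}{b}\Big|\eta+\frac{bq}{2k}\Big|^2\right)|g|^2\,\rd k\,\rd^2q .
\end{equation}
The integrals over $h>0$ and $\eta\in{\mathbb R}^2$ produce the factors $1/2k$ and $\pi b/2k$. Hence
\begin{equation}
N(u)=\pi^5\,b^3\int|g(u;k,q)|^2\,\frac{\rd k\,\rd^2q}{k^2}.
\label{Nhol}
\end{equation}
Expanding $g$ in an orthonormal basis of $L^2(\pi^5k^{-2}\rd k\,\rd^2q)$, we obtain $N=b^3\sum_j|g_j(u)|^2$ with each $g_j$ holomorphic. Thus $N$ itself has the form required in (\ref{rankone}), with $n=1$ and $\alpha=3$. This is exactly the weight for which the measure $m_{1,3}$ in (\ref{product}) is normalized.

\section{Localization in finite regions}

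\noindent Let $X$ and $Y$ denote the function $1-|w|^2$ on the unit balls of ${\mathbb C}$ and ${\mathbb C}^3$, respectively. For fixed $t>0$ the function
\begin{equation}
\Phi_t(N)=\int(NY^4-t)_+\,\rd m_{3,4}
\end{equation}
is continuous, convex and nonnegative, and it vanishes at zero. We apply (\ref{rankone}) on each slice, and then to $N(u)$ with $\Phi=\Phi_t$. The result is
\begin{equation}
F_Q(t)\leq\int\Phi_t(N(u))\,\rd m_{1,3}\leq\iint(X^3Y^4-t)_+\,\rd m_{3,4}\,\rd m_{1,3}=:F_*(t).
\label{Fstar}
\end{equation}
This has been shown for states of the form (\ref{Fourier}). For two unit vectors we have $|F_Q-F_{Q'}|\leq\int|Q-Q'|\,\rd m\leq2\|\phi-\phi'\|$, so it holds for all pure states. By convexity it holds for mixed states too. In view of (\ref{dual}),
\begin{equation}
P_{\max}(V)\leq P_*(V):=\min_t\,[F_*(t)+tV].
\end{equation}

To evaluate $P_*$, regard $X^3Y^4\,\rd m_{1,3}\,\rd m_{3,4}$ as a probability measure, with expectation ${\mathbb E}$. Then $X$ and $Y$ are independent, with densities $2X$ and $3(1-Y)^2$ on the unit interval, so
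\begin{equation}
{\mathbb E}[X^s]=\frac{2}{s+2},\qquad{\mathbb E}[Y^s]=\frac{6}{(s+1)(s+2)(s+3)}.
\label{moments}
\end{equation}
Thus $-\frac14\log(X^3Y^4)$ is a sum of independent exponential variables with rates $1$, $2$, $3$ and $8/3$. Its density at $\sigma$ is
\begin{equation}
\tfrac{24}{5}\,\re^{-\sigma}-24\,\re^{-2\sigma}+\tfrac{216}{5}\,\re^{-8\sigma/3}-24\,\re^{-3\sigma}.
\end{equation}
Integrating up to $\sigma=\log y$, with and without the weight $\re^{4\sigma}$, we find that $P_*(V)$ is given by
\begin{equation}
V=\frac85y^3-12y^2+\frac{162}{5}y^{4/3}-24y+2,\qquad
P_*=1-\frac{24}{5y}+\frac{12}{y^2}-\frac{81}{5y^{8/3}}+\frac{8}{y^3}.
\label{Pstar}
\end{equation}

It remains to compare $P_*$ with $P_0$. By (\ref{Hua}) and (\ref{moments}), the product $XY$ has the same law as $\Delta$ has under $\nu$. Therefore
\begin{equation}
F_*(t)={\mathbb E}\big[(1-tX^{-3}Y^{-4})_+\big],\qquad F_0(t)={\mathbb E}\big[(1-tX^{-4}Y^{-4})_+\big].
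\end{equation}
By (\ref{moments}) we may write $Y=Y_1Y_2$ with independent factors, where $Y_1$ is uniform and $Y_2$ has density $6Y_2(1-Y_2)$. Averaging over $Y_1$ introduces
\begin{equation}
J(s)={\mathbb E}\big[(1-s^4Y_1^{-4})_+\big]=\left\{\begin{array}{ll}1-\frac43s+\frac13s^4,&\quad0\leq s\leq1,\\ 0,&\quad s\geq1,\end{array}\right.
\end{equation}
which is convex and continuously differentiable. Set $a=X^{-3/4}$, $a'=\frac45X^{-1}$ and $c=t^{1/4}/Y_2$. Then
\begin{equation}
F_*(t)={\mathbb E}[J(ca)],\qquad F_0(t/\kappa)={\mathbb E}[J(ca')].
\end{equation}
Both $a$ and $a'$ have mean $8/5$, and $a'-a$ has the same sign as $a-a_0$, where $a_0=(5/4)^3$. Convexity thus gives
\begin{equation}
J(ca')-J(ca)\geq cJ'(ca)(a'-a)\geq cJ'(ca_0)(a'-a).
\end{equation}
The last expression has mean zero, because $c$ is independent of $X$. Hence $F_*(t)\leq F_0(t/\kappa)$. Adding $tV$ and minimizing over $t$ yields $P_*(V)\leq P_0(\kappa V)$, which completes the proof of (\ref{main}).

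We have arrived at a localization theorem for finite regions. \textit{For every state and every Borel set $A\subset\Gamma$ of invariant volume $V<\infty$,}
\begin{equation}
{\mathbb P}(A)\leq P_*(V)\leq P_0\big(\tfrac{625}{256}V\big).
\label{theorem}
\end{equation}
Equivalently, a detection probability that a coherent state attains in volume $V$ cannot be attained by any state in a volume smaller than $(4/5)^4\,V$. Shared among the eight dimensions of phase space, the factor $\kappa$ amounts to less than twelve per cent in each.

\vspace{0.2cm}
\noindent Example 1: \textit{A region of moderate size.} Setting $y=8$ in (\ref{Pstar}) gives $V=379.6$, or about 32 Planck cells, and $P_*<0.54$. Setting $y=8$ in (\ref{P0}) gives $V<371$ and $P_0>0.49$. Thus $0.49<P_{\max}(379.6)<0.54$. At this volume neither (\ref{BH}) nor the moment inequalities improve on the trivial bound of unity.

\vspace{0.2cm}
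\noindent Example 2: \textit{Detection with high confidence.} For large $y$, formula (\ref{P0}) gives $(1-P_0)^3V\to432$. Therefore
\begin{equation}
\frac{432}{\kappa}\leq\liminf_{V\to\infty}\,(1-P_{\max})^3\,V\leq\limsup_{V\to\infty}\,(1-P_{\max})^3\,V\leq432 .
\label{escape}
\end{equation}
The least probability of escape is thus of exact order $V^{-1/3}$. In particular, suppose that an event lies in a space-time region $S$, with four-momentum in a set $T$, with probability at least $1-\varepsilon$. Then the four-volumes satisfy the Lorentz-invariant uncertainty relation
\begin{equation}
|S|\,|T|\geq\frac{36}{\kappa}\,\frac{(2\pi\hbar)^4}{\varepsilon^3}\,(1-o(1))\qquad(\varepsilon\to0),
\end{equation}
where the error term is independent of the state and of the regions.

\section{The spread of a peaked state}

\noindent The inequality (\ref{BH}) limits the height of $Q$ at a point. We now ask how quickly $Q$ can fall away from a given height. In the disk the answer follows from the isoperimetric argument of \cite{Kulikov}. In the future tube we can instead work on complex lines through the point, which we move to the origin of ${\mathbb D}$.

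Write $Z=\sqrt{s}\,\Omega$ with $\tr\,\Omega\Omega^\dagger=1$. Then $\Delta=1-s+\delta s^2$, where $\delta=|\det\Omega|^2$. Along each ray $\sigma=-\log\Delta$ increases from $0$ to $\infty$, with $\rd\sigma=(1-2\delta s)\re^\sigma\rd s$. Since $\rd\nu$ is proportional to $s^3\rd s\,\rd\Omega$,
\begin{equation}
\rd m=\chi(\sigma,\Omega)\,\rd\sigma\,\rd\Omega,\qquad\chi=\frac{Cs^3\re^{3\sigma}}{1-2\delta s},
\end{equation}
for a constant $C$. The weight $\chi$ increases with $\sigma$, vanishes at $\sigma=0$, and is unchanged by $\Omega\to\re^{\ri\theta}\Omega$.

Fix $t>0$ and put $\ell=\frac14\log(Q/t\Delta^4)$, so that $Q>t$ precisely when $\ell>\sigma$. Since $Q/\Delta^4$ is a sum of squared moduli of holomorphic functions, $\ell$ is plurisubharmonic. Fix $\Omega$, and consider the circle traced by $\sqrt{s}\,\re^{\ri\theta}\Omega$ at level $\sigma$. Let $U(\sigma,c)$ be the mean of $(\ell-c)_+$ on this circle, and let $\vartheta(\sigma)$ be the fraction of the circle on which $\ell>\sigma$. By subharmonicity, $U$ is nondecreasing in $\sigma$ and is at least $(\ell(0)-c)_+$. For $\varepsilon>0$ it follows that
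\begin{equation}
U(\sigma+\varepsilon,\sigma+\varepsilon)\geq U(\sigma,\sigma+\varepsilon)\geq U(\sigma,\sigma)-\varepsilon\,\vartheta(\sigma).
\end{equation}
The function $U(\sigma,\sigma)$ is locally Lipschitz for $\sigma>0$. It vanishes for large $\sigma$, because $Q$ tends to zero at the boundary. Hence, for $c>0$,
\begin{equation}
\int_c^\infty\vartheta(\sigma)\,\rd\sigma\geq U(c,c)\geq(\ell(0)-c)_+ .
\end{equation}
Integrating against the positive measure $\rd\chi(c)$ gives $\int_0^\infty\chi\vartheta\,\rd\sigma\geq\int_0^{\ell(0)_+}\chi\,\rd\sigma$. We now integrate over $\Omega$, and note that $\sigma<\ell(0)$ is equivalent to $Q(0)Q_0>t$.

The conclusion is that \textit{for every state, every point $z$ and every $t>0$,}
\begin{equation}
m\{Q>t\}\geq m\{Q(z)\,Q_0>t\},
\label{spread}
\end{equation}
\textit{with equality for the coherent state focussed at $z$.} For a region $A$ of volume $V$ this implies
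\begin{equation}
1-{\mathbb P}(A)\geq\int_0^\infty\big(m\{Q>t\}-V\big)_+\,\rd t\geq\big(1-P_0(V)\big)\,\sup_zQ(z).
\end{equation}
For large regions this is stronger than (\ref{theorem}) whenever $\sup Q>(4/5)^{4/3}$.

\section{Small regions}

\noindent For small volumes the factor $\kappa$ can be removed. We sum the second variation of a concentration functional over a basis of conformal generators. Summed second variations go back to \cite{LawsonSimons} and are used in \cite{Kalaj}. Local maximizers of the flat concentration problem are studied in \cite{Ramos}.

Fix $t$ with $1/5\leq t<1$. Let $\Phi$ be smooth, with $\Phi=0$ on $[0,t]$, $\Phi''>0$ on $(t,\infty)$, and $\Phi'\leq1$. Define
\begin{equation}
I(f)=\int\Phi(|f|^2\Delta^4)\,\rd m,\qquad M=\sup_{\|f\|=1}I(f)>0.
\end{equation}
As $f$ varies in a small ball of ${\mathcal H}$, the integrand is supported in a fixed compact set. Thus $I$ is smooth.

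We first check that $M$ is attained, by the splitting argument of \cite{BL}; compare \cite{NRT}. Take a maximizing sequence $f_n$. After conformal transformations we may assume that $|f_n(0)|^2>t$ and that $f_n$ converges weakly to some $f\neq0$. Put $g_n=f_n-f$. Then $g_n\to0$ uniformly on compact sets, and $\|g_n\|^2\to1-\|f\|^2$. Outside a compact set $\mathcal C$, the contributions to $I(f_n)$ and $I(g_n)$ differ by at most $3\|f\|_{L^2({\mathbb D}\setminus\mathcal C)}$. Hence $I(f_n)=I(f)+I(g_n)+o(1)$. If $\|f\|<1$, convexity gives $I(f)<\|f\|^2M$ and, for large $n$, $I(g_n)\leq\|g_n\|^2M$. These relations are contradictory, so $f$ has unit norm and is a maximizer.

Every maximizer satisfies the Euler--Lagrange equation
\begin{equation}
\lambda f(Z)=\int\frac{\Phi'(Q(W))\,f(W)}{\det(1-ZW^\dagger)^4}\,\rd\nu(W),\qquad\lambda=\int Q\,\Phi'(Q)\,\rd m>0.
\end{equation}
The integrand has compact support, so $f$ is holomorphic in a neighbourhood of the closure of ${\mathbb D}$. This justifies the differentiations below.

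Where $f\neq0$, define a matrix $G$ by $G_{ji}=f^{-1}\partial f/\partial Z_{ij}$. For each $2\times2$ matrix $a$, the conformal flow $\dot Z=a-Za^\dagger Z$ acts on ${\mathcal H}$ with the skew-adjoint generator $D_a-R_a$, where
\begin{equation}
D_af=\tr(Ga)\,f,\qquad R_af=\tr\big[a^\dagger Z(4+GZ)\big]\,f .
\end{equation}
Here $R_a$ is the adjoint of $D_a$. Let $E=\sum Z_{ij}\,\partial/\partial Z_{ij}$, whose eigenspaces are finite dimensional. The conformal translates of $f$ tend weakly to zero at infinity in the group, so their expectation values of $E$ diverge. We may therefore replace $f$ by a translate that minimizes $\langle f|Ef\rangle$. Since $[E,D_a-R_a]=-(D_a+R_a)$, it follows that ${\rm Re}\,\langle f|D_af\rangle=0$ for all $a$. Consequently $v_a=(D_a-R_a)f$ is orthogonal to $f$.

The second variation of $I-\lambda\|\cdot\|^2$ at its critical point $f$ is
\begin{equation}
H(v)=\int\big(\Phi'(Q)-\lambda\big)|v|^2\,\rd\nu+2\int Q^2\Phi''(Q)\,\Big({\rm Re}\,\frac{v}{f}\Big)^2\rd m .
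\end{equation}
Maximality gives $H(v)\leq0$ when $v$ is orthogonal to $f$, and conformal invariance gives $H(v_a)=0$. Hence
\begin{equation}
0\geq H(\ri v_a)-H(v_a)=-2\int Q^2\Phi''(Q)\,{\rm Re}\,\frac{v_a^2}{f^2}\,\rd m .
\end{equation}
Let $a$ range over the four matrix units and their multiples by $\ri$. The sum of the corresponding terms $v_a^2/f^2$ is $-4\,\tr(LZ)$, where $L=(4+GZ)G$. We deduce that
\begin{equation}
\int Q^2\Phi''(Q)\,{\rm Re}\,\tr(LZ)\,\rd m\leq0 .
\label{stable}
\end{equation}

Next we integrate by parts with the vector field
\begin{equation}
{\mathcal V}=\sum_{i,j}\big[L(1-ZZ^\dagger)\big]_{ji}\,\frac{\partial}{\partial\bar Z_{ij}} .
\end{equation}
Since $L$ is holomorphic, the Euclidean divergence of ${\mathcal V}$ is $-2\,\tr(LZ)$. Also ${\mathcal V}\log\Delta=-\tr(LZ)$. Thus the divergence with respect to $m$ is $2\,\tr(LZ)$, and
\begin{equation}
{\mathcal V}\log Q=\tr\big[L(1-ZZ^\dagger)G^\dagger\big]-4\,\tr(LZ).
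\end{equation}
Define $\Theta(s)=\frac14s^{1/2}\int_0^s\tau^{1/2}\Phi''(\tau)\,\rd\tau$. Then $4s\Theta'-2\Theta=s^2\Phi''$. Moreover $\Theta=0$ for $s\leq t$, and $\Theta'>0$ for $s>t$. The field $\Theta(Q){\mathcal V}$ has compact support away from the zeros of $f$, so the divergence theorem gives
\begin{equation}
\int Q^2\Phi''(Q)\,\tr(LZ)\,\rd m=\int Q\,\Theta'(Q)\,\tr\big[(4+GZ)\,G(1-ZZ^\dagger)G^\dagger\big]\,\rd m .
\label{parts}
\end{equation}

To determine the sign of the right side, we need the extension of (\ref{BH}) to first derivatives. Define
\begin{equation}
B=(1-Z^\dagger Z)^{1/2}\big[G-4Z^\dagger(1-ZZ^\dagger)^{-1}\big](1-ZZ^\dagger)^{1/2}.
\end{equation}
The matrix in square brackets is the holomorphic gradient of $\log Q$. There is a conformal map taking $0$ to $Z$ with differential $a\mapsto(1-ZZ^\dagger)^{1/2}a(1-Z^\dagger Z)^{1/2}$. The state $\tilde f$ obtained by pulling $f$ back along this map therefore satisfies $|\tilde f(0)|^2=Q(Z)$ and $\partial\tilde f/\partial Z_{ij}(0)=B_{ji}\tilde f(0)$. The functions $1$ and $2Z_{ij}$ are orthonormal in ${\mathcal H}$, so Bessel's inequality gives
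\begin{equation}
Q\,\big(1+\tfrac14\tr\,BB^\dagger\big)\leq1 .
\label{gradient}
\end{equation}
Wherever $Q>1/5$, the operator norm of $B$, and hence that of $BZ$, is less than $4$. But
\begin{equation}
4+GZ=(1-Z^\dagger Z)^{-1/2}\,(4+BZ)\,(1-Z^\dagger Z)^{-1/2},
\end{equation}
so the Hermitian part of $4+GZ$ is positive definite on $\{Q>t\}$.

On that set, the real part of the integrand on the right of (\ref{parts}) is therefore nonnegative, and it vanishes only where $G=0$. Comparison with (\ref{stable}) shows that $G=0$ on a nonempty open set. Thus $f$ is constant, and every maximizer of $I$ is a coherent state. Letting $\Phi(s)$ tend to $(s-t)_+$, and using convexity for mixed states, we obtain $F_Q(t)\leq F_0(t)$ for $1/5\leq t<1$.

In view of (\ref{dual}), we have shown that \textit{$P_{\max}(V)=P_0(V)$ whenever $V\leq V_1$, where $V_1$ is the volume in (\ref{P0}) at $y=5^{1/4}$:}
\begin{equation}
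V_1=2\cdot5^{3/4}+3\sqrt5-6\cdot5^{1/4}+1-\tfrac32\sqrt5\,\log5\approx0.025 .
\end{equation}

\section{Discussion}

\noindent We have extended the pointwise Compton bound to a bound on the probability of detecting an event in an arbitrary region of phase space. The bound is explicit and conformally invariant, and it applies to all states. It determines the volume required for a given level of confidence to within the factor $625/256$, and it gives the optimal power law for the probability of escape. For volumes up to $V_1$, the coherent states are exactly optimal.

We expect that $P_{\max}=P_0$ for all volumes, but this remains unproved for $V>V_1$. Each of our two approaches to it stops at an identifiable point. In the variables (\ref{slice}), a coherent state of the future tube is coherent on the slice through its focus and squeezed on the other slices. The first inequality in (\ref{Fstar}) ignores this squeezing, and $X^3$ appears in place of $X^4$. In the variational argument, the restriction $t\geq1/5$ enters only through (\ref{gradient}). A proof that the Hermitian part of $4+GZ$ is positive definite on $\{Q>t\}$, for centred maximizers at every level $t$, would give the exact result in full.

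\end{document}
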